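\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\vx}{{\bf x}}
\newcommand{\vy}{{\bf y}}
\newcommand{\vt}{{\bf t}}
\newcommand{\vk}{{\bf k}}
\newcommand{\vI}{{\bf I}}
\newcommand{\vJ}{{\bf J}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[All levels of the elliptic Calogero-Sutherland model]{All levels of the elliptic Calogero-Sutherland model on a long ring, uniformly in the particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the asymptotic Bethe ansatz gives every level of the elliptic Calogero-Sutherland model with an error that is exponentially small in the length of the ring. The bound on the rapidities is independent of the particle number and of the state, and every coupling $\lambda>0$ is allowed. As a consequence, the low-lying spectrum at any density is that of a Luttinger liquid with central charge one. The proof shows that the solutions of a Baxter equation have only real zeros.
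\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The elliptic Calogero-Sutherland (eCS) model describes $N$ particles on a ring of length $L$ with a periodized $1/\sinh^2$ interaction. Langmann \cite{L1} treats it by series in the nome $q$, starting from the Jack polynomials at $q=0$, and he raises the question of what becomes of the spectrum for large $q$. The thermodynamic limit lies at that far end, since $L\to\infty$ means $q\to1$, and in addition $N$ must grow with $L$. We determine the whole spectrum in this regime, level by level and for all $N$ at once.

\bigskip

{\bf The model and its integrals of motion.} For $\lambda>0$ and $N\geq2$ let
\begin{equation}\label{H}
H=-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}+2\lambda(\lambda-1)\sum_{j<l}V(x_j-x_l),\qquad
V(r)=\sum_{m\in\Z}\frac1{4\sinh^2\frac{r+mL}2}.
\end{equation}
After the rescaling $x_j\to2\pi x_j/L$, and up to a factor and an additive constant, this is the Hamiltonian of \cite{L1} with $q=\ee^{-2\pi^2/L}$. It acts in the symmetric $L^2$-functions on $(\R/L\Z)^N$, on the usual domain
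\[
\cD=\{w^{\lambda/2}P:\ P\text{ smooth and symmetric}\},\qquad
w=\prod_{j<l}\sin^2\frac{\pi(x_j-x_l)}L .
\]
The integrals of motion are the coefficients of the polynomial
\begin{equation}\label{T}
\sT(k)=\sum_{\mathcal M}\ \prod_{\{j,l\}\in\mathcal M}\lambda(1-\lambda)V(x_j-x_l)\prod_{j\text{ unmatched}}\Bigl(k+\ii\frac\partial{\partial x_j}\Bigr),
\end{equation}
where $\mathcal M$ runs over all sets of disjoint pairs in $\{1,\dots,N\}$. The operators $\sT(k)$ commute \cite{OP,OS}. A \emph{joint eigenfunction} is a nonzero $\Psi\in\cD$ with
\[
\sT(k)\Psi=T(k)\Psi,\qquad T(k)=\prod_{j=1}^N(k-k_j).
\]
We call the $k_j$ its \emph{rapidities}. A priori they are complex numbers. The coefficients of $k^{N-1}$ and $k^{N-2}$ in \eqref{T} show that the energy is $E=\sum_jk_j^2$.

\bigskip

{\bf The asymptotic Bethe ansatz.} On the infinite line two particles scatter with the phase shift
\[
\phi(k)=2\Im\bigl[\log\Gamma(\lambda+\ii k)-\log\Gamma(1+\ii k)\bigr].
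\]
Sutherland \cite{Su1,Su2} proposed to compute the spectrum on the ring from this function alone, by solving
\begin{equation}\label{BA}
Lk_j-\sum_{l=1}^N\phi(k_j-k_l)=2\pi I_j,\qquad j=1,\dots,N,
\end{equation}
with \emph{quantum numbers}
\begin{equation}\label{I}
I_1<I_2<\dots<I_N,\qquad I_j\in\Z+\tfrac12(N-1).
\end{equation}
The argument for \eqref{BA} imposes periodicity on the form that the wave function takes when the particles are far apart. This is convincing for fixed $N$ and $L\to\infty$. At positive density it is not, because every particle is typically within range of others. We show that the conclusion is nevertheless correct, with exponential accuracy, at all densities.

\bigskip

{\bf Earlier work.} Expansions around $q=0$ are justified in \cite{KT,L2}, and in \cite{LNS} for the relativistic model. For integer $\lambda$ there is a Bethe ansatz of a different kind, with auxiliary variables \cite{FV}. Nekrasov and Shatashvili \cite{NS} proposed exact quantization conditions which correct \eqref{BA} by a power series in $\ee^{-L}$ with $N$-dependent coefficients. In the classical limit, Sutherland's prediction for the spectral density of the Lax matrix was confirmed in \cite{DI}. We know of no earlier estimate for individual quantum levels at positive density.

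Our main tool is a Baxter equation. Baxter operators are known for the Toda chain \cite{PG} and for the trigonometric \cite{KMS}, hyperbolic \cite{Ha,BCDK} and relativistic elliptic \cite{RR} models. We combine the interlacing integration domain of \cite{KMS}, the kernel function of \cite{L1} with $\lambda$ replaced by $1-\lambda$, and Hasegawa's determinant form of the integrals \cite{Has}. The resulting equation quantizes the spectral curve of D'Hoker and Phong \cite{DP}, and related equations occur in gauge theory \cite{GN}. We claim no novelty for it. For the Toda chain at fixed $N$, the passage from a Baxter equation to Bethe-type equations is carried out in \cite{KoT}. Our contribution is an analysis in which no constant depends on $N$ or on the state.

\bigskip

{\bf Plan of the paper.} Section~\ref{sec2} states and proves the main theorem. Section~\ref{sec3} derives the low-lying spectrum at positive density. Section~\ref{sec4} comments on the scope of the results.

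\section{Solution of the model on a long ring}\label{sec2}

\begin{theorem}\label{thm1}
For every $\lambda>0$ there are constants $L_0$ and $C$, depending only on $\lambda$, such that the following holds for all $L\geq L_0$ and all $N$.
\begin{enumerate}
\item[(a)] For each $\vI$ as in \eqref{I}, the equations \eqref{BA} have exactly one real solution with $k^B_1<\dots<k^B_N$.
\item[(b)] The eCS model has an orthonormal basis of joint eigenfunctions $\Psi_{\vI}$, one for each such $\vI$, and its joint spectrum is simple.
\item[(c)] The rapidities of $\Psi_{\vI}$ are real and distinct. In increasing order they satisfy
\begin{equation}\label{main}
\max_j|k_j-k_j^B|\leq C\,\ee^{-L/\max(2,\lambda)} .
\end{equation}
\end{enumerate}
\end{theorem}

There is no restriction on the density or on the energy. By (c), the theorem gives the eigenvalues of all the integrals of motion. In particular, with $E^B=\sum_j(k_j^B)^2$,
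\begin{equation}\label{EE}
|E-E^B|\leq C'(N+E^B)\,\ee^{-L/\max(2,\lambda)} .
\end{equation}

The proof takes five steps. Let $\Lambda$ be the closed interval with endpoints $1$ and $\lambda$, and put
\[
a=\min(1,\lambda),\qquad b=\max(1,\lambda/2),\qquad\delta=\ee^{-L/(2b)} .
\]
In Steps 1--4 the coupling varies over $\Lambda$ and is still called $\lambda$, while $a$, $b$ and $\delta$ stay fixed. Constants in Steps 1, 2 and 4 may depend on $N$ and $L$. Those in Steps 3 and 5 depend only on $\Lambda$.

\bigskip

{\bf Step 1: Joint eigenfunctions and their dependence on the coupling.} Let
\begin{equation}\label{theta}
\theta(x)=\sum_{n\in\Z+1/2}(-1)^{n-1/2}\ee^{-Ln^2/2+nx},\qquad\Delta(\vx)=\prod_{j<l}\theta(x_l-x_j).
\end{equation}
By the triple product identity, $\theta$ is odd and positive on $(0,L)$, its zeros are simple and form the lattice $L\Z+2\pi\ii\Z$, and
\begin{equation}\label{qp}
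\theta(x+L)=-\ee^{x+L/2}\theta(x),\qquad\theta(x+2\pi\ii)=-\theta(x),\qquad V=-(\log\theta)''.
\end{equation}
With $\tau=t_1+\dots+t_N$ we have, wherever $\Delta\ne0$,
\begin{equation}\label{Sek}
|\Delta|^{-\lambda}\,\sT(k)\bigl(|\Delta|^\lambda\Phi\bigr)
=\frac{\ii^N}{\Delta}\,\partial_{t_1}\cdots\partial_{t_N}
\Bigl[\ee^{-\ii k\tau}\Delta(\vx+\lambda\vt)\Phi(\vx+\vt)\Bigr]_{\vt=0}.
\end{equation}
Indeed, we may compute modulo all $t_j^2$. Then $(t_j-t_l)^2=-2t_jt_l$ and $(t_j-t_l)^3=0$, so that
\[
\frac{\Delta(\vx+\lambda\vt)}{\Delta(\vx)}\Bigl(\frac{\Delta(\vx)}{\Delta(\vx+\vt)}\Bigr)^{\lambda}
=\prod_{j<l}\bigl(1+\lambda(\lambda-1)V(x_j-x_l)t_jt_l\bigr).
\]
Expanding this product gives \eqref{T}.

The Sutherland Hamiltonian $H_S\geq0$ is obtained from $H$ by replacing $V(r)$ with $(\pi/L)^2/\sin^2(\pi r/L)$. The difference $H-H_S$ is a smooth symmetric function. We can therefore fix $C_0$ such that $\hat E:=E+C_0\geq3$ for all energies $E$ and all $\lambda\in\Lambda$.

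\begin{lemma}\label{lem1}
$H$ is essentially self-adjoint on $\cD$. It has an orthonormal basis of joint eigenfunctions, and their polynomials $T$ have real coefficients.

Let $\lambda_m\to\lambda$ in $\Lambda$ with $\lambda_m\neq\lambda$, and let $(w^{\lambda_m/2}P_{m,p})_{p\geq1}$ be such bases, ordered by their energies $E_{m,p}$. Along a subsequence every $P_{m,p}$ converges in $C^\infty$. The limits give such a basis for $\lambda$, and their energies $E_p$ satisfy
\begin{equation}\label{HF}
\lim_m\frac{|E_{m,p}-E_p|}{|\lambda_m-\lambda|}\leq C\hat E_p\log\hat E_p ,
\end{equation}
with $C$ independent of $p$ and $\lambda$.
\end{lemma}

\begin{proof}
The open set where all $|x_j-x_l|<L$ covers the torus, and there $w/\Delta^2$ is smooth, positive and symmetric. For smooth symmetric $\Phi$ the derivative in \eqref{Sek} is smooth and antisymmetric, hence divisible by $\Delta$. So $\sT(k)$ preserves $\cD$. For real $k$ it is formally symmetric. The identity expressing its symmetry on $w^{\lambda/2}P_1$ and $w^{\lambda/2}P_2$ holds for large $\lambda$, where there are no boundary terms. It is analytic in $\lambda>0$, so it holds for all $\lambda>0$.

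The Jack Laurent polynomials, multiplied by $w^{\lambda/2}$, are a complete set of eigenfunctions of $H_S$. They are labeled by integers $n_1\geq\dots\geq n_N$, and the eigenvalues are
\[
(2\pi/L)^2\sum_j\bigl[n_j+\tfrac12\lambda(N+1-2j)\bigr]^2\ \geq\ (2\pi/L)^2\sum_jn_j^2;
\]
see \cite{L1}. Hence $H$ is essentially self-adjoint, and its $p$-th eigenvalue tends to infinity with $p$, uniformly on $\Lambda$.

Let $\Pi_d$ project on the functions $w^{\lambda/2}P$ with $P$ a symmetric trigonometric polynomial of degree at most $d$ in each variable. By triangularity of the Jack polynomials, $\Pi_d$ commutes with $H_S$, and $H_S\geq(2\pi d/L)^2$ on its kernel. Let $\Psi=w^{\lambda/2}P$ be a normalized $L^2$-eigenfunction of $H$, and put $\omega(d)=\|(1-\Pi_d)\Psi\|$. Approximating $H-H_S$ by a trigonometric polynomial of degree $d/2$ gives, for every $s$,
\[
\bigl[(2\pi d/L)^2-E\bigr]\omega(d)\leq C\omega(d/2)+C_sd^{-s}.
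\]
By dyadic induction, $\omega(d)\leq C_s'(\hat E^{1/2}/d)^s$.

By Bernstein's inequality, a trigonometric polynomial of degree $d$ has at least half its maximal modulus on a ball of radius $c/d$. Such a ball has $w^\lambda\dd\vx$-measure at least $c\,d^{-A}$ for some $A$. The $C^s$-norm of the polynomial is therefore at most $C_sd^{s+A}$ times its norm in $L^2(w^\lambda\dd\vx)$. Summing over dyadic $d$, we find that $P$ is smooth and
\begin{equation}\label{reg}
\|P\|_{C^s}\leq C_s\hat E^{A_s}\qquad\text{uniformly on }\Lambda .
\end{equation}
So the eigenspaces of $H$ lie in $\cD$, and the commuting symmetric operators $\sT(k)$, $k\in\R$, can be diagonalized on them. This proves the first part.

The quadratic form of $H$ is $\int(|\nabla P|^2+U_\lambda|P|^2)w^\lambda\dd\vx$, with $U_\lambda$ smooth in $\vx$ and $\lambda$. By the min-max principle, $\limsup_mE_{m,p}$ is at most the $p$-th eigenvalue at $\lambda$. Now \eqref{reg} gives a subsequence along which every $P_{m,p}$ converges in $C^\infty$. The limits are orthonormal joint eigenfunctions. The energy of the $p$-th one does not exceed the $p$-th eigenvalue, so they form a basis.

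Pair the eigenvalue equation of $P_{m,p}$ with its limit $P$, pair that of $P$ with $P_{m,p}$, and subtract. This shows that $(E_{m,p}-E_p)/(\lambda_m-\lambda)$ tends to
\[
\int\Bigl[\bigl(|\nabla P|^2+(U_\lambda-E_p)|P|^2\bigr)\log w+(\partial_\lambda U_\lambda)|P|^2\Bigr]w^\lambda\,\dd\vx .
\]
The region $w\geq\hat E_p^{-A'}$ contributes $O(\hat E_p\log\hat E_p)$. By \eqref{reg}, its complement contributes $O(1)$ if $A'$ is large enough.
\end{proof}

\bigskip

{\bf Step 2: The Baxter equation.} Let $T$ be a real monic polynomial of degree $N$, and let $Q$ be an entire function which is real on $\R$. We call $(T,Q)$ a \emph{Baxter pair} if
\begin{equation}\label{TQ}
\sum_{n\in\Z}(-1)^n\ee^{-Ln^2/2}\,T(k+\ii n\lambda)\,Q(k+\ii n)=0
\end{equation}
and if, for $\Re k\geq0$ and $|k|\geq1$,
\begin{equation}\label{as}
Q(\pm k)=2k^{-N\lambda}\Bigl[\cos\frac{kL-\pi N\lambda}2+O\bigl(|k|^{-1}\ee^{L|\Im k|/2}\bigr)\Bigr].
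\end{equation}
A sequence of pairs \emph{converges} if the couplings converge, $T$ and $Q$ converge locally uniformly, and the constant in \eqref{as} stays bounded.

\begin{lemma}\label{lem2}
The polynomial $T$ of any joint eigenfunction belongs to a Baxter pair. If joint eigenfunctions converge as in Lemma~\ref{lem1}, their pairs can be chosen to converge to a pair for the limit.
\end{lemma}

\begin{proof}
On the alcove $x_1<\dots<x_N<x_1+L$ write $\Psi=\Delta^\lambda\Phi$. Then $\Phi$ is smooth up to the boundary. Fix $\vy$ in the alcove with $\Psi(\vy)\neq0$. Put $y_{N+1}=y_1+L$, $\Theta(x)=\prod_{j=1}^N\theta(x-y_j)$ and $\sigma=\sum_{j=1}^N(x_j-y_j)$, and define
\begin{equation}\label{Qt}
\tilde Q(k)=\int_{y_1}^{y_2}\!\dd x_1\cdots\int_{y_N}^{y_{N+1}}\!\dd x_N\;
\ee^{-\ii k\sigma}\prod_{j=1}^N|\Theta(x_j)|^{\lambda-1}\,\Delta(\vx)\Phi(\vx).
\end{equation}

The entire functions with the same quasi-periodicity as $\Theta$ form a space of dimension $N$. It has a basis $\Theta_1=\Theta,\Theta_2,\dots,\Theta_N$ with
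\[
\det\bigl(\Theta_l(x_j)\bigr)_{j,l}=\theta(\sigma)\Delta(\vx).
\]
This is the classical Frobenius formula: in each variable the quotient of the two sides is elliptic with at most one pole, hence constant.

We now evaluate
\[
X=\ii^N\partial_{t_1}\cdots\partial_{t_N}
\bigl[\ee^{-\ii k\tau}\theta(\sigma+\lambda\tau)\Delta(\vx+\lambda\vt)\Phi(\vx+\vt)\bigr]_{\vt=0}
\]
in two ways. The series \eqref{theta} and formula \eqref{Sek} give
\[
X=\sum_{n\in\Z+1/2}(-1)^{n-1/2}\ee^{-Ln^2/2+n\sigma}\,T(k+\ii n\lambda)\,\Delta\Phi .
\]
The determinant gives
\[
X=\sum_{\varpi\in S_N}\operatorname{sgn}\varpi\prod_{j=1}^N
\Bigl[\ii\lambda\Theta_{\varpi(j)}'(x_j)+\Theta_{\varpi(j)}(x_j)(k+\ii\partial_{x_j})\Bigr]\Phi ,
\]
where the factors commute. Each term has a factor with $\varpi(j)=1$, and on $(y_j,y_{j+1})$
\[
\ee^{-\ii kx}|\Theta|^{\lambda-1}\bigl[\ii\lambda\Theta'+\Theta\,(k+\ii\partial_x)\bigr]g
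=\pm\ii\,\partial_x\bigl(\ee^{-\ii kx}|\Theta|^\lambda g\bigr).
\]
Since $|\Theta|^\lambda$ vanishes at both ends, the integral \eqref{Qt} becomes zero when $\Delta\Phi$ is replaced by $X$. Thus
\[
\sum_{n\in\Z+1/2}(-1)^{n-1/2}\ee^{-Ln^2/2}\,T(k+\ii n\lambda)\,\tilde Q(k+\ii n)=0 .
\]
Shifting $n$ by $1/2$ and $k$ by $-\ii\lambda/2$ shows that
\[
Q(k)=\ee^{\ii kL/2}\,\tilde Q\bigl(k+\tfrac\ii2(1-\lambda)\bigr)=\int_{-L/2}^{L/2}f(s)\ee^{-\ii ks}\,\dd s
\]
solves \eqref{TQ}. Here $f(s)\dd s$ is the image of $\ee^{(1-\lambda)\sigma/2}\prod_j|\Theta(x_j)|^{\lambda-1}\Delta\Phi\,\dd\vx$ under the map $s=\sigma-L/2$.

It remains to arrange \eqref{as} and reality. Near $s=-L/2$ substitute $x_j=y_j+\sigma t_j$, with $\vt$ in the standard simplex. This gives $f(s)=(L/2+s)^{N\lambda-1}f_-(s)$, where $f_-$ is smooth and
\[
f_-(-L/2)=\frac{\Gamma(\lambda)^N}{\Gamma(N\lambda)}\prod_{j=1}^N|\Theta'(y_j)|^{\lambda-1}\,\Delta(\vy)^{1-\lambda}\Psi(\vy)\neq0 .
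\]
Likewise $f(s)=(L/2-s)^{N\lambda-1}f_+(s)$ near $L/2$. The value $f_+(L/2)$ is $\ee^{(1-\lambda)L/2}$ times the same expression at the point $(y_2,\dots,y_{N+1})$. In passing to this point $\Psi$ is unchanged, and by \eqref{qp} the quotient $\prod_j|\Theta'(y_j)|/\Delta(\vy)$ is multiplied by $\ee^{L/2}$. Hence $f_+(L/2)=f_-(-L/2)$. We normalize this common value to $1/\Gamma(N\lambda)$.

By Fourier transformation, \eqref{TQ} says that
\[
\sum_{n\in\Z}(-1)^n\ee^{-Ln^2/2+ns}\,T\bigl(-\ii\partial_s+\ii n(\lambda-1)\bigr)f=0
\]
in the sense of distributions. The leading coefficient of this differential equation is a nonzero multiple of $\ee^{-s/2}\theta(s+L/2)$. So $f$ is smooth on $(-L/2,L/2)$. We can therefore subtract from $f$ a polynomial times $(L^2/4-s^2)^{N\lambda-1}$ so that the remainder, extended by zero, has any prescribed number of continuous derivatives. The asymptotics of Bessel functions, and partial integration for the remainder, give \eqref{as}. Since $T$ is real, $\frac12[Q(k)+\overline{Q(\bar k)}]$ also satisfies \eqref{TQ} and \eqref{as}, and this is the required function.

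For convergent eigenfunctions use one point $\vy$ at which the limit is nonzero. Then $T$ converges, and $f_\pm$ converge in $C^\infty$. By the differential equation, $f$ converges in $C^\infty$ on compact subsets of $(-L/2,L/2)$. So the above estimates are uniform.
\end{proof}

\bigskip

{\bf Step 3: Real zeros imply the Bethe equations.} For a Baxter pair put
\[
F_n(k)=T(k+\ii n\lambda)Q(k+\ii n),\qquad r(k)=\ee^{-L/2}\,\frac{F_1(k)}{F_0(k)} .
\]
We call the pair \emph{regular} if all zeros of $TQ$ are real and $|r(k)|\leq2$ for $\Im k\geq a$. To real numbers $k_1,\dots,k_N$ we attach the counting function
\begin{equation}\label{z}
z(k)=\frac1{2\pi}\Bigl[Lk-\sum_l\phi(k-k_l)\Bigr].
\end{equation}

\begin{lemma}\label{lem3}
There are $L_0$ and $C$, depending only on $\Lambda$, such that every regular pair with $L\geq L_0$ has the following properties.
\begin{enumerate}
\item[(i)] $|r(k)|\leq3/2$ for $\Im k\geq a$.
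\item[(ii)] All zeros of $TQ$ are simple.
\item[(iii)] The zeros $k_1<\dots<k_N$ of $T$ satisfy $|z(k_j)-I_j|\leq CL\delta<1/4$ for some $\vI$ as in \eqref{I}.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{as}, $Q$ has exponential type. Since the zeros are real, Hadamard's factorization shows that
\begin{equation}\label{mono}
|T(x+\ii y)|\text{ and }|Q(x+\ii y)|\text{ are even in $y$ and increase with $|y|$.}
\end{equation}
For $\Im k\geq a$ the numbers $|T(k+\ii\lambda)/T(k)|$ and $|Q(k+\ii)/Q(k)|$ are thus at least $1$, while their product is at most $2\ee^{L/2}$. So \emph{each} of them is at most $2\ee^{L/2}$, whatever $N$ is. Consequently
\begin{equation}\label{Fn}
\ee^{-L(n^2-1)/2}\,|F_{\pm n}(k)|\leq4^{n-1}\ee^{-L(n-1)^2/2}\,|F_1(k)|\qquad(n\geq1,\ \Im k\geq0).
\end{equation}

\emph{Proof of} (i). The function $B=F_{-1}/F_1$ is analytic for $\Im k\geq0$, and $|B|\leq1$ there by \eqref{mono}. From \eqref{TQ} and \eqref{Fn},
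\begin{equation}\label{rB}
1/r=1+B+O(\ee^{-L/2})\qquad(\Im k\geq0).
\end{equation}
In particular $|F_0/F_1|\leq3\ee^{-L/2}$. For $\Im k\geq b$ we have $|F_{-1}|\leq|F_0|$ by \eqref{mono}, and so $|B|\leq3\ee^{-L/2}$. The three lines theorem now gives
\[
|B(k)|\leq3\,\delta^{\min(\Im k,\,b)}\qquad(\Im k\geq0).
\]
With \eqref{rB} this proves (i). It also shows that $\eta=\log r$ is analytic and $O(\delta)$ for $\Im k\geq1$.

\emph{Proof of} (ii). Let
\[
G=\sum_{n\geq1}(-1)^{n-1}\ee^{-L(n^2-1)/2}F_n,\qquad S(k)=\overline{G(\bar k)}/G(k).
\]
By \eqref{Fn}, $G$ has no zeros in the closed upper half plane, and $S=B+O(\ee^{-L/2})$ there. So $S$ is bounded, analytic and nonconstant, and $|S|=1$ on $\R$. By the Phragm\'en-Lindel\"of principle, $|S|<1$ for $\Im k>0$. By Hopf's lemma, $\arg S$ has a strictly positive derivative on $\R$. Equation \eqref{TQ} reads $\ee^{L/2}TQ=G(1+S)$, which proves (ii).

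\emph{Decay of $\eta$.} Let $\eta^*(y)$ be the supremum of $|\eta|$ on $\Im k\geq y$. We claim that
\begin{equation}\label{decay}
\eta^*(y)\leq CL\delta/y^2\qquad(y\geq1).
\end{equation}
For $y\leq8b$ this is already known, so let $y=\Im k\geq8b$. Put $t_n=\ee^{-Ln^2/2}F_n(k)/F_0(k)$. Then $t_0=1$ and $t_1=r$. Pairing the terms $n$ and $1-n$ in \eqref{TQ} gives
\begin{equation}\label{pair}
|r-1|\leq\sum_{n\geq2}|t_n-t_{1-n}| .
\end{equation}
By \eqref{Fn}, $|t_n|\leq2\cdot4^{n-1}\ee^{-L(n-1)^2/2}$ for $n\geq1$. Since $|t_{1-n}|\leq|t_{n-1}|$, the terms with $n-1>y/(4b)$ contribute $O(\ee^{-L}/y^2)$ to \eqref{pair}.

In the other terms all shifted arguments have imaginary part at least $y/2$, and \eqref{mono} gives $|t_{1-n}|\leq\ee^{-L(n-1)^2/2}$. Let $\ell(k)=\log[T(k+\ii\lambda)/T(k)]$. Its real part lies in $[0,L]$ for $\Im k\geq a$. Hence $|\ell''|\leq CL/y^2$ at all points with imaginary part at least $y/2$. The definition of $\eta$ means that
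\begin{equation}\label{rec}
Q(k+\ii)/Q(k)=\ee^{L/2+\eta(k)-\ell(k)},
\end{equation}
and therefore
\[
\frac{t_n}{t_{1-n}}=\exp\sum_{|m|\leq n-1}\bigl[\eta(k+\ii m)+\ell(k+\ii m\lambda)-\ell(k+\ii m)\bigr].
\]
The terms of first order in $\ell$ cancel between $m$ and $-m$. So the exponent is $O(n\,\eta^*(y/2)+n^3L/y^2)$. We use $|\ee^u-\ee^v|\leq|u-v|\max(|\ee^u|,|\ee^v|)$ in \eqref{pair} and obtain
\[
\eta^*(y)\leq C\ee^{-L/2}\bigl[\eta^*(y/2)+L/y^2\bigr]\qquad(y\geq8b).
\]
Since $\ee^{-L/2}\leq\delta$, dyadic induction gives \eqref{decay} for large $L$.

\emph{Proof of} (iii). The function
\[
Q_0(k)=\ee^{-\ii kL/2}\prod_j\frac{\Gamma(-\ii(k-k_j))}{\Gamma(\lambda-\ii(k-k_j))}
\]
satisfies \eqref{rec} with $\eta=0$. By \eqref{as} and Stirling's formula, $Q(k+\ii n)/Q_0(k+\ii n)\to1$ as $n\to\infty$. For real $k$ it follows that
\[
F_1(k)=\ii^N\ee^{L/2-\ii kL/2}\prod_j\frac{\Gamma(1-\ii(k-k_j))}{\Gamma(\lambda-\ii(k-k_j))}\,
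\exp\Bigl[-\sum_{n\geq1}\eta(k+\ii n)\Bigr].
\]
The sum is $O(L\delta)$ by \eqref{decay}. On $\R$ we have $B=\overline{F_1}/F_1$, so a continuous branch of $\arg S$ equals $2\pi z(k)+\pi N+O(L\delta)$. This branch is strictly increasing, and it is an odd multiple of $\pi$ at every $k_j$. This proves (iii).
\end{proof}

\bigskip

{\bf Step 4: Deformation to free fermions.}

\begin{lemma}\label{lem4}
Let $L\geq L_0$, with $L_0$ depending only on $\Lambda$. Then the pairs of all joint eigenfunctions are regular. In a basis of joint eigenfunctions, each $\vI$ arises from Lemma~\ref{lem3}(iii) exactly once.
\end{lemma}

\begin{proof}
A limit of regular pairs is regular, by Hurwitz's theorem. Conversely, let $(T_m,Q_m)$ converge to a regular pair. Outside a disc independent of $m$, \eqref{as} and Rouch\'e's theorem show that the zeros of $Q_m$ lie in small discs with real centers, one in each. These zeros are real because $Q_m$ is real. Inside a fixed disc the zeros of $T_mQ_m$ are real for large $m$, since the limit has simple real zeros. For $\Im k\geq a$, \eqref{as} gives
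\[
|r_m(k)|\leq\frac{1+\ee^{-aL}}{1-\ee^{-aL}}+O(1/|k|)
\]
for large $|k|$, uniformly in $m$. On bounded sets $r_m$ converges uniformly to $r$, and $|r|\leq3/2$. So $(T_m,Q_m)$ is regular for large $m$.

If $(T,Q)$ and $(T,\hat Q)$ are Baxter pairs, so is $(T,(1-t)Q+t\hat Q)$ for $0\leq t\leq1$. By the previous paragraph, regularity therefore depends only on $T$. We define the \emph{class} of a joint eigenfunction to be its label $\vI$ if its pairs are regular, and we put all others into one further class. In a convergent sequence of joint eigenfunctions, almost all terms have the class of the limit.

Fix a class and an integer $p\geq1$. Let $e(\lambda)$ be the $p$-th smallest value of $\hat E$ in that class, counted with multiplicity, and let $e(\lambda)=\infty$ if there is none. By Lemmas~\ref{lem1} and~\ref{lem2}, $g=\log\log e$ is lower semicontinuous on $\Lambda$. If $g(\lambda)$ is finite, then \eqref{HF} gives
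\[
g(\lambda')\leq g(\lambda)+2C|\lambda'-\lambda|\qquad\text{for $\lambda'$ near $\lambda$}.
\]
Suppose that $g(\lambda_1)<\infty$. The set of $\lambda\in\Lambda$ with $g(\lambda)\leq g(\lambda_1)+2C|\lambda-\lambda_1|$ is closed, and by the last inequality its extreme points are the endpoints of $\Lambda$. So the number of basis elements in each class is the same at both endpoints.

At $\lambda=1$ the joint eigenfunctions are Slater determinants on the alcove. There is one for each $\vI$, with $T(k)=\prod_j(k-2\pi I_j/L)$. This $T$ forms a regular pair with
\[
Q(k)=2\cos\bigl(\tfrac12(kL-\pi N)\bigr)/T(k),
\]
and its label is $\vI$ because $\phi=0$. Hence each label occurs once, and the further class is empty.
\end{proof}

\bigskip

{\bf Step 5: Stability of the Bethe equations.} We now fix $\lambda$ again. By Gauss's integral for $\Gamma'/\Gamma$, the kernel $K=\phi'/2\pi$ has the Fourier transform
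\begin{equation}\label{kappa}
\hat K(t)=\int K(k)\ee^{-\ii kt}\dd k=\frac{\ee^{-|t|}-\ee^{-\lambda|t|}}{1-\ee^{-|t|}} .
\end{equation}
For $\lambda\leq1$ put $R=-K$. For $\lambda>1$ define $R$ by $K=R+R*K$. In the two cases we have, respectively,
\[
\hat R(t)=\ee^{-\lambda|t|/2}\,\frac{\sinh\frac{(1-\lambda)t}2}{\sinh\frac t2},\qquad
\hat R(t)=\ee^{-|t|/2}\,\frac{\sinh\frac{(\lambda-1)t}2}{\sinh\frac{\lambda t}2}.
\]
For $0<u<v$, the Fourier transform of $\sinh(ut)/\sinh(vt)$ is a positive multiple of $1/[\cosh(\pi k/v)+\cos(\pi u/v)]$. So for $\lambda\ne1$ the kernel $R$ is the convolution of a Cauchy density with a positive, even, exponentially decaying function which decreases on $(0,\infty)$. It follows that $R\geq0$ is even and decreases on $(0,\infty)$, that $R'=O(|k|^{-3})$, and that
\begin{equation}\label{R}
|R^{(m)}|\leq C_mR,\qquad\int R=1-\min(\lambda,1/\lambda)<1 .
\end{equation}
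For $\lambda>1$, the series $K=R+R*R+\cdots$ gives $K>0$ and $|K^{(m)}|\leq C_mK$.

For $k_1<\dots<k_N$ put $\vJ(\vk)=(z(k_1),\dots,z(k_N))$, so that \eqref{BA} reads $\vJ(\vk)=\vI$. Let
\[
\cJ=\{\vJ\in\R^N:\ J_{j+1}-J_j>1-L^{-1/2}\text{ for all }j<N\},
\]
and let $\|\cdot\|$ be the supremum norm.

\begin{lemma}\label{lem5}
For $L\geq L_0$, every point of $\cJ$ equals $\vJ(\vk)$ for exactly one increasing $\vk$. Any two such vectors satisfy $\|\vk-\vk'\|\leq(C/L)\|\vJ(\vk)-\vJ(\vk')\|$.
\end{lemma}

\begin{proof}
Let $\vJ(\vk)\in\cJ$, and put $\rho(k)=z'(k)=L/2\pi-\sum_lK(k-k_l)$. The differential of $\vJ$ sends a vector $d$ to the vector $e$ with
\begin{equation}\label{Jac}
e_j=\rho(k_j)d_j+Y(k_j),\qquad Y(k)=\sum_lK(k-k_l)d_l .
\end{equation}
We first show that
\begin{equation}\label{low}
\rho\geq cL\ \text{ on }\R,\qquad\|d\|\leq(C/L)\|e\| .
\end{equation}
For $\lambda\leq1$ we have $K\leq0$. Then the first bound is clear, and the second follows by choosing $j$ with $|d_j|$ maximal.

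Let $\lambda>1$. Then $\rho<L/2\pi$, so the gaps $k_{j+1}-k_j$ are at least $\pi/L$. Hence $\sum_lK(k-k_l)\leq CL$ and $|\rho'|\leq CL$. From $K=R+R*K$ we get
\[
\rho(k)=\frac L{2\pi\lambda}+(R*\rho)(k)-\sum_lR(k-k_l).
\]
Write $\rho_\pm$ for the positive and negative parts of $\rho$. The integral of $\rho$ over each gap exceeds $1-L^{-1/2}$. If $k_{l+1}-k_l\leq L^{-1/2}$, then \eqref{R} therefore gives
\[
R(k-k_l)\leq(1+CL^{-1/2})\int_{k_l}^{k_{l+1}}R(k-h)\rho_+(h)\,\dd h .
\]
The remaining $k_l$ are at least $L^{-1/2}$ apart, and they contribute $O(L^{1/2})$ to the sum. Thus
\[
\rho\geq\frac L{2\pi\lambda}-R*\rho_--CL^{1/2}.
\]
Since $\int R<1$, this forces $\rho_-=0$ for large $L$, and then $\rho\geq cL$.

Let $U_l$ be the set where $|z-J_l|<\frac12(1-L^{-1/2})$. These are disjoint intervals, with $k_l\in U_l$ and $|U_l|\rho(k_l)=1+O(L^{-1/2})$. Also $\|Y\|+\|Y'\|\leq CL\|d\|$. So \eqref{Jac} gives
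\[
R(k-k_l)\,d_l=\int_{U_l}R(k-h)\Bigl[-Y(h)+O\bigl(\|e\|+L^{1/2}\|d\|\bigr)\Bigr]\dd h .
\]
We insert this into $Y=R*Y+\sum_lR(\cdot-k_l)d_l$ and find
\[
Y(k)=\int_{\R\setminus\bigcup U_l}R(k-h)Y(h)\,\dd h+O\bigl(\|e\|+L^{1/2}\|d\|\bigr).
\]
Hence $\|Y\|\leq C(\|e\|+L^{1/2}\|d\|)$. Together with $cL\|d\|\leq\|e\|+\|Y\|$ this proves \eqref{low}.

The map $\vJ:\vJ^{-1}(\cJ)\to\cJ$ is thus a local diffeomorphism. It is proper, because $\phi$ is bounded and because $k_j=k_{j+1}$ would imply $J_j=J_{j+1}$. The number of preimages is therefore constant on the convex set $\cJ$. The preimages of a point are fixed points of
\[
k_j\mapsto\frac1L\Bigl[2\pi J_j+\sum_l\phi(k_j-k_l)\Bigr],
\]
which maps $\R^N$ into a cube of fixed size around $2\pi\vJ/L$. If all $J_{j+1}-J_j$ are large, this cube consists of increasing vectors and the map is a contraction on it. So the number of preimages is one. The Lipschitz bound follows by integrating \eqref{low} along a segment in $\cJ$.
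\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Part (a) follows from Lemma~\ref{lem5}. Part (b) follows from Lemmas~\ref{lem1} and~\ref{lem4}, since the label is determined by $T$. By Lemmas~\ref{lem3} and~\ref{lem4}, the rapidities of $\Psi_{\vI}$ are real and distinct, and $\|\vJ(\vk)-\vI\|\leq CL\delta$. For large $L$ this puts $\vJ(\vk)$ in $\cJ$, and Lemma~\ref{lem5} gives \eqref{main}.
\end{proof}

\section{The low-lying spectrum at positive density}\label{sec3}

The error in \eqref{EE} is far smaller than the spacing $1/L$ of the lowest excitations. We can therefore verify Haldane's Luttinger liquid form of the spectrum \cite{Hal}. The computation from the Bethe equations follows the standard method of dressed quantities \cite{KBI}; see \cite{Ko} for a rigorous version in the case of the XXZ chain.

Fix $k_F>0$ and let $\chi$ be the indicator function of $[-k_F,k_F]$. By \eqref{kappa}, $1+\hat K\geq\min(1,\lambda)$. So for each continuous $g_0$ on $\R$ the equation
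\[
g+K*(\chi g)=g_0
\]
has a unique continuous solution $g=g_0^{\rm dr}$. Put
\[
\xi=1^{\rm dr},\qquad u=(2k)^{\rm dr},\qquad\varepsilon(k)=\int_{k_F}^ku(h)\,\dd h .
\]
Since $\varepsilon(\pm k_F)=0$, there is a constant $\mu$ with $\varepsilon=(k^2-\mu)^{\rm dr}$. Finally let
\[
\rho_0=\frac1{2\pi}\int\chi\xi\,\dd k,\qquad e_0=\frac1{2\pi}\int\chi k^2\xi\,\dd k,\qquad\xi_F=\xi(k_F),\qquad v=\frac{2\pi\rho_0}{\xi_F^2}.
\]
The first two of these are Sutherland's expressions for the particle and energy densities. We shall see that $\xi$ lies between $1$ and $1/\lambda$. As $\rho_0$ is continuous in $k_F$, it takes every positive value.

\begin{theorem}\label{thm2}
Fix $\lambda,k_F,M>0$. Let $L\to\infty$, and let $N$ be such that $\nu=N-\rho_0L$ satisfies $|\nu|\leq M$.
\begin{enumerate}
\item[(a)] For a fixed integer $D$ and fixed partitions $\alpha^\pm$, the level with quantum numbers
\begin{equation}\label{lab}
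I_j=D+j-\tfrac12(N+1)+\alpha^+_{N+1-j}-\alpha^-_j
\end{equation}
has the energy
\begin{equation}\label{CFT}
E=e_0L+\mu\nu+\frac{2\pi v}L\Bigl[\frac{\nu^2}{4\xi_F^2}+\xi_F^2D^2+|\alpha^+|+|\alpha^-|-\frac1{12}\Bigr]+O(L^{-2}).
\end{equation}
\item[(b)] There is a finite set of triples $(D,\alpha^+,\alpha^-)$ which, for all large $L$, accounts for every level with $E\leq e_0L+\mu\nu+M/L$.
\end{enumerate}
\end{theorem}

Thus the rescaled spectrum converges, with multiplicities, to that of a compactified free boson. The term $-\pi v/(6L)$ corresponds to central charge one.

\begin{proof}
{\bf Step 1: The dressed functions.} For $g_0=1$ and $g_0=2k$ the dressing equation can be written as
\[
g=g_0+R*(\chi g)\quad(\lambda\leq1),\qquad g=g_0/\lambda+R*\bigl((1-\chi)g\bigr)\quad(\lambda>1).
\]
The second form uses $K=R+R*K$ and $R*g_0=(1-1/\lambda)g_0$. For an odd function $f$ and $k>0$, the convolution $R*f$ means
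\[
\int_0^\infty[R(k-h)-R(k+h)]f(h)\,\dd h .
\]
This kernel is nonnegative, and the integral converges for $f=O(h)$. Iteration shows that $\xi$ lies between $1$ and $1/\lambda$. The supremum $m$ of the negative part of $u$ on $(0,\infty)$ is finite, since $u-2k$ is bounded, and it satisfies $m\leq m\int R$. So $m=0$, and then $u(k)\geq2k\min(1,1/\lambda)$ for $k>0$. It follows that
\begin{equation}\label{sign}
\varepsilon(k)\text{ has the sign of }k^2-k_F^2,\qquad|\varepsilon(k)|\geq c\,|k^2-k_F^2| .
\end{equation}

Differentiating the equation for $u$ gives
\[
u'+K*(\chi u')=2+u(k_F)\bigl[K(k-k_F)+K(k+k_F)\bigr].
\]
Integration against $\chi\xi$ yields $2u(k_F)=4\pi\rho_0+2u(k_F)(1-\xi_F)$, that is,
\begin{equation}\label{gal}
u(k_F)=2\pi\rho_0/\xi_F=v\,\xi_F .
\end{equation}

\medskip
{\bf Step 2: An exact identity.} By \eqref{EE} it suffices to prove the theorem for $E^B$. From now on $\vk$ is the increasing solution of \eqref{BA}, with counting function $z$. Since $N=O(L)$, all derivatives of $z$ are $O(L)$, and $z'\geq cL$ by \eqref{low}. For smooth $g$ put $\tilde g=g\circ z^{-1}$. Then $\tilde g^{(m)}=O(L^{-m})$ as long as $z^{-1}$ stays bounded.

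Let $z_\pm=z(\pm k_F)$. If $g=g_0^{\rm dr}$, the relation $\sum_jK(k-k_j)=L/2\pi-z'(k)$ gives
\begin{equation}\label{id}
\sum_jg_0(k_j)=\frac L{2\pi}\int\chi g+\Sigma[g],\qquad
\Sigma[g]:=\sum_j\tilde g(I_j)-\int_{z_-}^{z_+}\tilde g .
\end{equation}
Since $K$ is even, $\frac1{2\pi}\int\chi\varepsilon=e_0-\mu\rho_0$. Hence
\begin{equation}\label{EB}
E^B=e_0L+\mu\nu+\Sigma[\varepsilon].
\end{equation}

For labels \eqref{lab} put $a_\pm=N/2\pm(D-z_\pm)$. If $a_\pm$ and $|\alpha^\pm|$ are bounded, the Euler-Maclaurin formula for the midpoint rule gives, for smooth $g$,
\begin{equation}\label{EM}
\Sigma[g]=\sum_\pm\Bigl[a_\pm\,g(\pm k_F)\pm\frac{g'(\pm k_F)}{z'(\pm k_F)}
\Bigl(\frac{a_\pm^2}2+|\alpha^\pm|-\frac1{24}\Bigr)\Bigr]+O(L^{-2}).
\end{equation}

\medskip
{\bf Step 3: Proof of (a).} We first bound $a_\pm$. The function $z_\infty(k)=\frac L{2\pi}\int_0^k\xi$ satisfies
\[
2\pi z_\infty(k)=Lk-\int\chi(h)\phi(k-h)\,\dd z_\infty(h).
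\]
Let $z^*$ be the counting function of the points $k_j^*=z_\infty^{-1}(I_j)$. Since $\phi$ and $K$ have bounded variation, comparison of sums with integrals shows that $z^*-z_\infty$ and its derivative are $O(1)$. So $\vJ(\vk^*)=\vI+O(1)$, and the gaps of $\vJ(\vk^*)$ are at least $1-C/L$. Lemma~\ref{lem5} gives $\vk=\vk^*+O(1/L)$. Therefore $z-z_\infty$ and its derivative are $O(1)$. In particular,
\[
a_\pm=O(1),\qquad z'(\pm k_F)=L\xi_F/2\pi+O(1).
\]

Since $\phi$ is odd, \eqref{BA} implies
\begin{equation}\label{mom}
\sum_jk_j=\frac{2\pi}L\bigl(ND+|\alpha^+|-|\alpha^-|\bigr).
\end{equation}
We apply \eqref{id} and \eqref{EM} to $g=\xi$ and to $g=u$. With \eqref{gal} and \eqref{mom} we obtain
\[
a_++a_-=\nu/\xi_F+O(1/L),\qquad a_+-a_-=2\xi_FD+O(1/L).
\]
For $g=\varepsilon$ we have $g(\pm k_F)=0$ and $\pm g'(\pm k_F)/z'(\pm k_F)=2\pi v/L+O(L^{-2})$. Now \eqref{EB} and \eqref{EM} give \eqref{CFT}.

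\medskip
{\bf Step 4: Proof of (b).} Let $\vI$ be arbitrary, and let $\mathcal S$ be the set of points of $\Z+\frac12(N-1)$ in $(z_-,z_+)$. Since $\tilde\varepsilon(z_\pm)=0$, the midpoint rule gives $\sum_{\mathcal S}\tilde\varepsilon-\int_{z_-}^{z_+}\tilde\varepsilon=O(1/L)$, uniformly in $\vI$. Let $\mathcal S'$ be the symmetric difference of $\mathcal S$ and $\{I_1,\dots,I_N\}$. By \eqref{sign},
\[
\Sigma[\varepsilon]=\sum_{I\in\mathcal S'}|\tilde\varepsilon(I)|+O(1/L)
\geq\frac cL\sum_{I\in\mathcal S'}\min_\pm|I-z_\pm|-\frac CL .
\]
If $\Sigma[\varepsilon]\leq(M+1)/L$, then $\mathcal S'$ lies within a bounded distance of $z_\pm$. For large $L$ this means that $\vI$ has the form \eqref{lab}, with $|\alpha^\pm|$ and $a_\pm$ bounded. Then \eqref{id} and \eqref{EM} for $g=u$ give $\sum_jk_j=O(1)$. By \eqref{mom}, $D$ is bounded as well.
\end{proof}

\section{Final remarks}\label{sec4}

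{\bf 1.} In the notation of \cite{L1}, Theorem~\ref{thm1} covers $q_0\leq q<1$, where $q_0=\ee^{-2\pi^2/L_0}$ does not depend on $N$. The substitution $n_j=I_{N+1-j}-\frac12(N+1-2j)$ turns \eqref{I} into the index set $n_1\geq\dots\geq n_N$ of the Jack Laurent polynomials. In this range, then, the spectrum has the same index set as at $q=0$, and there are no additional levels of the kind contemplated in the final remarks of \cite{L1}.

\bigskip

{\bf 2.} Our argument does not show that the zeros of $T$ and $Q$ are real for $L<L_0$, although the Baxter equation holds for all $L$. We do not claim that the exponent in \eqref{main} is optimal.

\bigskip

{\bf 3.} Theorem~\ref{thm2} concerns the spectrum only. Luttinger liquid theory also predicts that $\xi_F$ determines the decay of correlation functions. A proof would require estimates for the eigenfunctions, which we have not obtained.

\end{document}
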